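\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\tr}{tr}

\title{Optimal packings of five lines in $\C^3$ and of seven lines in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the line packing problem in its smallest open case over each of the fields $\R$ and $\C$. Seven unit vectors in $\R^4$ have coherence at least $(\sqrt{17}-1)/8$, so that the packing found by Conway, Hardin and Sloane in 1996 is optimal. Five unit vectors in $\C^3$ have coherence at least $(\sqrt{13}-1)/6$, as conjectured by Jasper, King and Mixon. In both cases the optimal packing is unique up to isometry. The two results have a common proof, which uses no computer calculation. It rests on a Radon partition of the rank-one tensors of the dual configuration.
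\end{abstract}

\section{Introduction}

The line packing problem asks for $n$ lines through the origin of $\F^d$, with $\F=\R$ or $\F=\C$, whose smallest mutual angle is as large as possible. If the lines are spanned by unit vectors $x_1,\dots,x_n$, the cosine of that angle is the {\em coherence} $\max_{i\ne j}|x_i^*x_j|$, and the task is to determine
\begin{equation}\label{intro:mu}
\mu_\F(d,n):=\min\Bigl\{\max_{i\neq j}|x_i^*x_j|:\ x_1,\dots,x_n\in\F^d,\ |x_i|=1\Bigr\}
\end{equation}
together with the minimizers. The question was considered in $\R^3$ by Fejes T\'oth \cite{FT}. Its systematic study began with Conway, Hardin and Sloane \cite{CHS}, who computed extensive tables of putatively optimal real packings. The minimizers are also known as Grassmannian frames, and are used in coding and communication \cite{SH}. For the complex case we refer to the survey and tables of Jasper, King and Mixon \cite{JKM}.

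Most of the packings known to be optimal attain one of four general lower bounds (see \cite[Section 4]{JKM}). The orthoplex and Levenshtein bounds concern large values of $n$. The Welch bound \cite{W} is attained exactly by equiangular tight frames. The bound of Bukh and Cox \cite{BC} improves on it when $n-d$ is small compared with $d$. If none of these is attained, and $d\ge3$, only a few cases have been settled. Five lines in $\R^3$ are treated in \cite{FT,BK}, and eight lines in $\R^3$ in \cite{MP8}. Fickus, Jasper and Mixon \cite{FJM} introduced a computer-assisted approach based on contact graphs and quantifier elimination, which they applied to six lines in $\R^4$. Mixon and Parshall \cite{MP} later solved the cases of seven lines in $\R^5$ and eight lines in $\R^6$, again by computer.

After these works, the only real case with at most seven lines left open is that of {\em seven lines in $\R^4$}. The tables of \cite{CHS} contain a packing with angle $67.0213^\circ$, that is, with coherence about $0.3904$. The Welch and Bukh--Cox bounds give about $0.3536$ and $0.3603$, respectively. Likewise, the only complex case with at most five lines left open is that of {\em five lines in $\C^3$}. An explicit packing with coherence about $0.4343$ is conjectured to be optimal in \cite[Section 5]{JKM}, while the two bounds give about $0.4082$ and $0.4141$. To our knowledge no better lower bound was available in either case.

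In this paper we close both gaps. In Theorem \ref{thm:packing} we prove that
\begin{equation}\label{intro:main}
\mu_\R(4,7)=\frac{\sqrt{17}-1}{8},\qquad \mu_\C(3,5)=\frac{\sqrt{13}-1}{6},
\end{equation}
and that each of the two optimal packings is unique up to isometry. The two cases turn out to be instances of a single statement. In both of them $n=2d-1$, the optimal coherence is the positive root of
\begin{equation}\label{intro:root}
d\mu^2+\mu=1,
\end{equation}
and the optimal packing is built from a Hadamard matrix of order $d$, as recalled in Section \ref{sec:upper}. The packings themselves are those of \cite{CHS} and \cite{JKM}. Our contribution is the lower bound and the uniqueness, which are proved in Section \ref{sec:lower}.

We follow Bukh and Cox in passing from the packing to the kernel of its Gram matrix, described by a dual configuration $y_1,\dots,y_n\in\F^{n-d}$. Testing the Gram matrix against that of the dual configuration is the $\ell^1$--$\ell^\infty$ duality used in \cite{G,MMP}. The dual configuration is defined only up to an invertible linear map, and in \cite{BC} this freedom is used to make it isotropic. We use it differently. As in \cite{CHS}, we replace a vector $y$ by the tensor $Q(y)=yy^*$, which does not see its sign or phase. In our two cases $n$ exceeds by exactly one the dimension of the space of Hermitian matrices of order $n-d$, so that the tensors $Q(y_i)$ are linearly dependent. This is the count behind Gerzon's bound \cite{LS}, and it is the usual way of excluding an equiangular tight frame with these parameters (see \cite{FJM}).

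The new point is to exploit the signs of the dependence, as in Radon's theorem \cite{R}. For a packing of small coherence they split the dual vectors into groups of $d-1$ and $d$ elements. After a linear change of variables, the first group is an orthogonal basis and the second is a weighted tight frame (Lemma \ref{lem:split}). The two terms on the left-hand side of \eqref{intro:root} correspond to this splitting. The term $d\mu^2$ accounts for the interactions between the groups. The term $\mu$ accounts for those within the second group, and comes from a sharp inequality for tight frames with one redundant vector (Lemma \ref{lem:frame}).

The argument does not use the positivity of the Gram matrix. In Section \ref{sec:consequences} we therefore also obtain sharp bounds for arbitrary matrices of low rank with unit diagonal, and for an intermediate eigenvalue of Hermitian matrices with bounded entries.

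\section{Notation and Preliminaries}

Vectors are columns, and $^*$ denotes the conjugate transpose. We write $|v|$ for the Euclidean norm, $|v|_1=\sum_i|v_i|$, and $e_1,e_2,\dots$ for the standard basis. Sums over $i\ne j$ run over ordered pairs. When $\F=\R$, the words Hermitian, unitary and unimodular mean symmetric, orthogonal and equal to $\pm1$.

Unless otherwise stated we assume that
\begin{equation}\label{cases}
(\F,d)=(\C,3)\quad\hbox{or}\quad(\F,d)=(\R,4),
\end{equation}
and we set
$$
k:=d-1,\qquad n:=d+k=2k+1 .
$$
The Hermitian $k\times k$ matrices over $\F$ form a real vector space, of dimension $4$ in the first case and $6$ in the second. In both cases this dimension equals $n-1$. We denote by
$$
\mu_d:=\frac{\sqrt{4d+1}-1}{2d}
$$
the positive root of \eqref{intro:root}. Since $d\mu^2+\mu$ is increasing for $\mu\ge0$, substitution shows that
\begin{equation}\label{range}
\tfrac13<\mu_3<\tfrac12,\qquad \tfrac14<\mu_4<\tfrac25 .
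\end{equation}

For $y\in\F^k$ we set $Q(y):=yy^*$. If $M=\sum_{i\in J}c_iQ(y_i)$ with all $c_i>0$, then $\xi^*M\xi=\sum_{i\in J} c_i|y_i^*\xi|^2$. Hence $M$ is positive semidefinite and
\begin{equation}\label{rangeM}
{\rm range}\,M={\rm span}\{y_i:\ i\in J\}.
\end{equation}
We shall also use that $k$ vectors of $\F^k$ whose tensors add up to the identity form an orthonormal basis. Indeed, they are the columns of a square matrix $U$ with $UU^*=I$.

Let $\G_m$ be the set of Hermitian $m\times m$ matrices over $\F$ whose diagonal entries are all equal to $1$. For a square matrix $G$ we put
$$
\off(G):=\max_{i\ne j}|G_{ij}| .
$$

\begin{definition}
Two matrices of $\G_m$ are {\em equivalent} if they are conjugate by the product of a permutation matrix and a diagonal unitary matrix over $\F$. A subspace $V\subset\F^m$ is {\em nonpositive} for $G\in\G_m$ if $u^*Gu\le0$ for every $u\in V$.
\end{definition}

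The Gram matrix $G=(x_i^*x_j)$ of $n$ unit vectors in $\F^d$ belongs to $\G_n$, and $\off(G)$ is their coherence. Its kernel is a nonpositive subspace of dimension at least $k$. Two such Gram matrices are equivalent exactly when, after relabelling, one family of lines is the image of the other under a unitary map.

The next statement is the Welch bound \cite{W}. We include its standard proof because we need it for matrices that may be indefinite.

\begin{proposition}\label{prop:welch}
If $G\in\G_m$ has a nonpositive subspace of dimension $j$, with $1\le j<m$, then
\begin{equation}\label{welch}
\off(G)^2\ge\frac{j}{(m-j)(m-1)} .
\end{equation}
\end{proposition}

\begin{proof}
The matrix $G$ has at most $m-j$ positive eigenvalues, and their sum is at least $\tr G=m$. By the Cauchy--Schwarz inequality,
$$
m+m(m-1)\off(G)^2\ge\tr G^2\ge\frac{m^2}{m-j},
$$
which gives \eqref{welch}.
\end{proof}

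\section{The candidate packings: the upper bound}\label{sec:upper}

We describe the packings of \cite{CHS} and \cite{JKM} in a common form, suited to the proof of uniqueness. A {\em Hadamard matrix} of order $d$ over $\F$ is a $d\times d$ matrix $W$ with unimodular entries such that $W^*W=dI$. We write $W=(w\,|\,Y)$, where $w\in\F^d$ is the first column and $Y$ is a $d\times k$ matrix. Then
\begin{equation}\label{hadamard}
Y^*Y=dI,\qquad Y^*w=0,\qquad YY^*=dI-ww^* .
\end{equation}
To $W$ we associate the matrix of $\G_n$
\begin{equation}\label{GW}
G(W):=\begin{pmatrix}(1-\mu_d)I+\mu_d\,ww^*&-\mu_dY\\[2pt] -\mu_dY^*&I\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:upper}
Assume \eqref{cases}.
\begin{itemize}
\item[(a)] For every Hadamard matrix $W$ of order $d$ over $\F$, the matrix $G(W)$ is the Gram matrix of $n$ unit vectors in $\F^d$ with coherence $\mu_d$.
\item[(b)] Such Hadamard matrices exist, and all the matrices $G(W)$ are equivalent.
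\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $y_1^*,\dots,y_d^*$ be the rows of $Y$, and let $\alpha:=(\mu_d+\mu_d^2)^{1/2}$. In $\F^d=\F\times\F^k$ consider the vectors
\begin{equation}\label{vectors}
x_i:=(\alpha\,\overline{w_i},\,-\mu_d\,y_i)\quad(1\le i\le d),\qquad x_{d+a}:=(0,e_a)\quad(1\le a\le k).
\end{equation}
For $i,j\le d$, the relations \eqref{hadamard} and $d\mu_d^2=1-\mu_d$ give
$$
x_i^*x_j=\alpha^2w_i\overline{w_j}+\mu_d^2\,(d\,\delta_{ij}-w_i\overline{w_j})=(1-\mu_d)\,\delta_{ij}+\mu_d\,w_i\overline{w_j}.
$$
Moreover $x_i^*x_{d+a}=-\mu_dY_{ia}$, and the last $k$ vectors are orthonormal. Thus the Gram matrix is $G(W)$, and $\off(G(W))=\mu_d$.

(b) Multiplying a row of $W$ or a column of $Y$ by a unimodular scalar, or permuting the columns of $Y$, replaces $G(W)$ by an equivalent matrix. We may therefore suppose that the first row and the first column of $W$ consist of ones. Each column of $Y$ then has unimodular entries, first entry $1$, and sum zero. In $\C^3$ the only such vectors are
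$$
(1,\omega,\omega^2),\quad(1,\omega^2,\omega),\qquad\hbox{where }\omega=e^{2\pi\sqrt{-1}/3},
$$
and in $\R^4$ they are
$$
(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).
$$
Each list consists of exactly $k$ mutually orthogonal vectors. This proves that $W$ exists, and that $Y$ is determined up to the order of its columns.
\end{proof}

From now on $G_d$ denotes any one of the matrices $G(W)$.

\begin{example}[seven lines in $\R^4$]\label{ex:real}
Up to an isometry, the lines given by \eqref{vectors} are the last three coordinate axes and the four lines spanned by
$$
(\alpha,\ \varepsilon_1\mu_4,\ \varepsilon_2\mu_4,\ \varepsilon_3\mu_4),\qquad \varepsilon_a=\pm1,\quad\varepsilon_1\varepsilon_2\varepsilon_3=1 .
$$
The smallest angle is $\arccos\mu_4\approx67.0213^\circ$, the value tabulated in \cite{CHS}.
\end{example}

\begin{example}[five lines in $\C^3$]\label{ex:complex}
Take $W=(\omega^{ja})_{j,a=0}^2$, and let $f_a:=(1,\omega^a,\omega^{2a})/\sqrt3$. Apply to \eqref{vectors} the unitary map sending the standard basis to $f_0,-f_1,-f_2$. Up to signs, the resulting vectors are the columns of
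$$
\frac1{\sqrt3}\begin{pmatrix}
\alpha+2\mu_3&\alpha-\mu_3&\alpha-\mu_3&1&1\\
\alpha-\mu_3&\alpha+2\mu_3&\alpha-\mu_3&\omega&\omega^2\\
\alpha-\mu_3&\alpha-\mu_3&\alpha+2\mu_3&\omega^2&\omega
\end{pmatrix},
\qquad \alpha=\frac{\sqrt{2+\sqrt{13}}}3 .
$$
This is the frame conjectured to be optimal in \cite[Section 5]{JKM}.
\end{example}

\section{The lower bound and uniqueness}\label{sec:lower}

\subsection{Matrices with a large nonpositive subspace}

The optimality of the two packings will be deduced from the following statement on Hermitian matrices.

\begin{theorem}[lower bound and rigidity]\label{thm:main}
Assume \eqref{cases}, and let $G\in\G_n$ have a nonpositive subspace of dimension $k$. Then
$$
\off(G)\ge\mu_d ,
$$
and equality holds if and only if $G$ is equivalent to $G_d$.
\end{theorem}

The proof requires a definition and two lemmas. Let $V\subset\F^n$ be a subspace of dimension $k$, and let $K$ be an $n\times k$ matrix whose columns form a basis of $V$. If $y_1^*,\dots,y_n^*$ are the rows of $K$, we call $y_1,\dots,y_n\in\F^k$ a {\em dual configuration} of $V$. Thus
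\begin{equation}\label{dual}
V=\{(y_1^*\xi,\dots,y_n^*\xi):\ \xi\in\F^k\}.
\end{equation}
For every invertible $k\times k$ matrix $L$, the vectors $Ly_1,\dots,Ly_n$ are again a dual configuration of $V$, since they correspond to the matrix $KL^*$. The first lemma selects a convenient $L$.

\begin{lemma}\label{lem:split}
Assume \eqref{cases}. Let $G\in\G_n$ satisfy $\off(G)\le\mu_d$, and let $V$ be a nonpositive subspace for $G$ of dimension $k$. After a permutation of the indices, $V$ has a dual configuration such that
\begin{equation}\label{split}
\sum_{i=1}^d t_i\,Q(y_i)=I,\qquad y_{d+a}=\rho_a e_a\quad(1\le a\le k),
\end{equation}
for some numbers $t_i\ge0$ and $\rho_a>0$.
\end{lemma}

\begin{proof}
We start from an arbitrary dual configuration, and first show that it is not too degenerate. Suppose that the vectors $y_i$, $i\in J$, lie in a subspace of dimension $r<k$. By \eqref{dual}, $V$ contains a subspace of dimension $k-r$ whose elements vanish on $J$. The principal submatrix of $G$ indexed by the complement of $J$ then has a nonpositive subspace of that dimension. We may thus apply Proposition \ref{prop:welch} to it, with $m=n-\#J$ and $j=k-r$. This has two consequences.

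\smallskip
(i) {\em Any two of the $y_i$ are linearly independent.} Otherwise we could take $\#J=2$ and $r=1$. For $d=3$ this gives $(m,j)=(3,1)$, hence $\off(G)\ge\frac12$. For $d=4$ it gives $(m,j)=(5,2)$, hence $\off(G)\ge\frac1{\sqrt6}>\frac25$. Both conclusions contradict $\off(G)\le\mu_d$, by \eqref{range}. In particular no $y_i$ is zero.

\smallskip
(ii) {\em If $d=4$, no four of the $y_i$ lie in a two-dimensional subspace.} Otherwise $\#J=4$ and $r=2$ would give $(m,j)=(3,1)$, and again $\off(G)\ge\frac12$.

\smallskip
The $n$ tensors $Q(y_i)$ belong to a real vector space of dimension $n-1$. Hence $\sum_{i=1}^n c_iQ(y_i)=0$ for some real numbers $c_i$, not all zero. Let $J_+$ and $J_-$ be the sets of indices where $c_i>0$ and $c_i<0$, respectively, and set
\begin{equation}\label{radon}
M:=\sum_{i\in J_+}c_i\,Q(y_i)=\sum_{i\in J_-}|c_i|\,Q(y_i).
\end{equation}
Since the $y_i$ are nonzero and $J_+\cup J_-$ is not empty, the rank $r$ of $M$ is at least $1$. By \eqref{rangeM}, each of the families $(y_i)_{i\in J_+}$ and $(y_i)_{i\in J_-}$ spans the range of $M$. Therefore $\#J_\pm\ge r$, and at least $2r$ of the vectors lie in a subspace of dimension $r$. Now (i) excludes $r=1$, and when $k=3$ (ii) excludes $r=2$. It follows that $r=k$, that is, $M$ is positive definite.

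The disjoint sets $J_\pm$ have at least $k$ elements each, and $n=2k+1$. So one of them has exactly $k$ elements. Changing the signs of all the $c_i$ and relabelling if necessary, we may suppose that $J_-=\{d+1,\dots,d+k\}$. Then $t_i:=c_i\ge0$ for $i\le d$. We replace each $y_i$ by $M^{-1/2}y_i$, so that both sums in \eqref{radon} become the identity. The $k$ vectors $|c_{d+a}|^{1/2}y_{d+a}$ now form an orthonormal basis. A further unitary change of variables sends it to $e_1,\dots,e_k$, and we obtain \eqref{split} with $\rho_a=|c_{d+a}|^{-1/2}$.
\end{proof}

The second lemma concerns the first $d$ vectors in \eqref{split}. We have no control on the weights $t_i$, and it is essential that they do not appear in the resulting inequality.

\begin{lemma}\label{lem:frame}
Let $d\ge3$ be any integer. Suppose that $y_1,\dots,y_d\in\F^{d-1}$ and $t_1,\dots,t_d\ge0$ satisfy $\sum_{i=1}^d t_iQ(y_i)=I$. Then
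\begin{equation}\label{frame}
\sum_{i\neq j}|y_i^*y_j|\le\sum_{i=1}^d|y_i|^2 .
\end{equation}
If equality holds and $|y_1|=\dots=|y_d|$, then $t_1=\dots=t_d$.
\end{lemma}

\begin{proof}
Assume first that all the $t_i$ are positive. Let $Z$ be the $(d-1)\times d$ matrix with columns $\sqrt{t_i}\,y_i$. Since $ZZ^*=I$, the matrix $Z^*Z$ is an orthogonal projection of rank $d-1$ in $\F^d$. Hence $Z^*Z=I-zz^*$ for a unit vector $z$. Setting $p_i:=|z_i|^2$, we have $\sum_ip_i=1$ and
\begin{equation}\label{entries}
|y_i|^2=\frac{1-p_i}{t_i},\qquad |y_i^*y_j|=\sqrt{\frac{p_ip_j}{t_it_j}}\quad(i\ne j).
\end{equation}
The arithmetic--geometric mean inequality yields
$$
\sum_{i\ne j}|y_i^*y_j|\le\frac12\sum_{i\ne j}\Bigl(\frac{p_j}{t_i}+\frac{p_i}{t_j}\Bigr)=\sum_{i=1}^d\frac{1-p_i}{t_i}=\sum_{i=1}^d|y_i|^2 ,
$$
with equality only if $p_it_i$ is independent of $i$.

Suppose that equality holds and that the $y_i$ have a common norm, which is necessarily positive. By \eqref{entries} every $p_i$ is smaller than $1$, and $p_i(1-p_i)=p_it_i|y_i|^2$ is independent of $i$. Some $p_i$ is positive, so this common value is positive, and then all the $p_i$ are positive. As $d\ge3$, we have $p_i+p_j<1$ for $i\ne j$. From
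$$
0=p_i(1-p_i)-p_j(1-p_j)=(p_i-p_j)(1-p_i-p_j)
$$
we conclude that the $p_i$ are all equal. By \eqref{entries}, so are the $t_i$.

Assume now that one of the weights vanishes, say $t_d=0$. Then the vectors $\sqrt{t_i}\,y_i$, $i<d$, form an orthonormal basis of $\F^{d-1}$. If $\eta_1,\dots,\eta_{d-1}$ are the coordinates of $y_d$ in this basis, then
$$
\sum_{i\neq j}|y_i^*y_j|=2\sum_{i<d}|y_i|\,|\eta_i|\le\sum_{i<d}\bigl(|y_i|^2+|\eta_i|^2\bigr)=\sum_{i=1}^d|y_i|^2 .
$$
Here equality forces $|y_d|^2=\sum_{i<d}|y_i|^2$. Since $d\ge3$, this cannot happen when the $y_i$ have a common norm.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Every matrix $G$ equivalent to $G_d$ has $\off(G)=\mu_d$. It is therefore enough to assume that $\mu:=\off(G)\le\mu_d$, and to prove that $\mu=\mu_d$ and that $G$ is equivalent to $G_d$.

Let $V$ be a nonpositive subspace of dimension $k$. We permute the indices and choose a dual configuration as in Lemma \ref{lem:split}. With respect to the decomposition $\F^n=\F^d\times\F^k$, we write $G$ and the basis matrix $K$ of $V$ as
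$$
G=\begin{pmatrix}H&B\\ B^*&D\end{pmatrix},\qquad
K=\begin{pmatrix}Y\\ {\rm diag}(\rho_1,\dots,\rho_k)\end{pmatrix},
$$
where $Y$ has rows $y_1^*,\dots,y_d^*$. Let $v_a$ and $b_a$ be the $a$-th columns of $Y$ and $B$. The $a$-th column of $K$ is then $u_a=(v_a,\rho_ae_a)\in V$. We also set
$$
T:=\sum_{a=1}^k|v_a|^2=\sum_{i=1}^d|y_i|^2 ,
$$
which is positive by \eqref{split}.

\medskip
{\em Proof of the lower bound.}
The entries of $b_a$ have modulus at most $\mu$, and $D_{aa}=1$. Using also $|v_a|_1\le\sqrt d\,|v_a|$, we find
\begin{eqnarray}
0\ \ge\ u_a^*Gu_a&=&v_a^*Hv_a+2\rho_a\,{\rm Re}\,(v_a^*b_a)+\rho_a^2\label{chain1}\\
&\ge&v_a^*Hv_a-2\mu\rho_a|v_a|_1+\rho_a^2\label{chain2}\\
&\ge&v_a^*Hv_a-2\mu\sqrt d\,\rho_a|v_a|+\rho_a^2\label{chain3}\\
&\ge&v_a^*Hv_a-d\mu^2|v_a|^2 .\label{chain4}
\end{eqnarray}
In the last step we have dropped the square $(\rho_a-\mu\sqrt d\,|v_a|)^2$. On the other hand, with $i,j$ ranging in $\{1,\dots,d\}$, Lemma \ref{lem:frame} gives
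\begin{eqnarray}
\sum_{a=1}^kv_a^*Hv_a=\tr(HYY^*)&=&T+\sum_{i\neq j}{\rm Re}\,(H_{ij}\,y_j^*y_i)\nonumber\\
&\ge&T-\mu\sum_{i\ne j}|y_j^*y_i|\label{chain5}\\
&\ge&(1-\mu)\,T.\label{chain6}
\end{eqnarray}
Summing \eqref{chain1}--\eqref{chain4} over $a$, we arrive at
\begin{equation}\label{final}
0\ge(1-\mu-d\mu^2)\,T .
\end{equation}
Hence $d\mu^2+\mu\ge1$, and so $\mu=\mu_d$.

\medskip
{\em Proof of the rigidity.}
Since $\mu=\mu_d$, the right-hand side of \eqref{final} is zero. All the inequalities \eqref{chain1}--\eqref{chain6} are therefore equalities, the first four for every $a$. Recall that $\mu>0$ and $\rho_a>0$.

Equality in \eqref{chain4} gives $\rho_a=\mu\sqrt d\,|v_a|$. Equality in \eqref{chain3} shows that the $d$ entries of $v_a$ have the same modulus. Consequently $|y_i|^2=\sum_a|Y_{ia}|^2$ is the same for all $i\le d$. By equality in \eqref{chain6} and the last assertion of Lemma \ref{lem:frame}, the weights $t_i$ coincide. Thus $Y^*Y=\sum_{i\le d}Q(y_i)$ is a positive multiple of the identity. In particular the columns of $Y$ have equal norms, so that all the entries of $Y$ have the same modulus. We multiply $K$ by a positive constant, which preserves all the equalities, and obtain
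\begin{equation}\label{normal}
|Y_{ia}|=1,\qquad Y^*Y=dI,\qquad\rho_a=d\mu .
\end{equation}
Choose $w\in\F^d$ orthogonal to the columns of $Y$, with $|w|^2=d$. Then $YY^*=dI-ww^*$. Comparing diagonal entries we get $d-1=d-|w_i|^2$, that is, $|w_i|=1$. Hence $W:=(w\,|\,Y)$ is a Hadamard matrix.

It remains to identify the three blocks of $G$. Equality in \eqref{chain2} means that ${\rm Re}\,(\overline{Y_{ia}}B_{ia})=-\mu$ for all $i$ and $a$. As $|B_{ia}|\le\mu$, this gives
$$
B=-\mu Y .
$$
For $i\ne j$ we have $y_j^*y_i=-w_j\overline{w_i}$, so that equality in \eqref{chain5} reads ${\rm Re}\,(H_{ij}w_j\overline{w_i})=\mu$. As $|H_{ij}|\le\mu$, this gives
$$
H=(1-\mu)I+\mu\,ww^* .
$$
Finally, $K^*GK$ is negative semidefinite because $V$ is nonpositive, and its diagonal vanishes by equality in \eqref{chain1}. It is therefore the zero matrix. Using \eqref{normal}, $Y^*w=0$ and $1-\mu=d\mu^2$, we compute
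\begin{eqnarray*}
0=K^*GK&=&Y^*HY+d\mu\,(Y^*B+B^*Y)+d^2\mu^2D\\
&=&d(1-\mu)I-2d^2\mu^2I+d^2\mu^2D\ =\ d^2\mu^2(D-I).
\end{eqnarray*}
Hence $D=I$ and $G=G(W)$. By Proposition \ref{prop:upper}(b), $G$ is equivalent to $G_d$.
\end{proof}

\subsection{Optimal packings and further consequences}\label{sec:consequences}

\begin{theorem}[optimal packings]\label{thm:packing}
\
\begin{itemize}
\item[(a)] Any seven unit vectors in $\R^4$ have coherence at least $(\sqrt{17}-1)/8$. Equality holds if and only if the lines they span are the image of those of Example {\rm\ref{ex:real}} under an orthogonal map.
\item[(b)] Any five unit vectors in $\C^3$ have coherence at least $(\sqrt{13}-1)/6$. Equality holds if and only if the lines they span are the image of those of Example {\rm\ref{ex:complex}} under a unitary map.
\end{itemize}
In particular \eqref{intro:main} holds.
\end{theorem}

\begin{proof}
The kernel of the Gram matrix contains a subspace of dimension $n-d=k$, which is nonpositive. Apply Theorem \ref{thm:main} and Proposition \ref{prop:upper}.
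\end{proof}

\begin{remark}
Casazza and Haas \cite{CH} examined to what extent optimal packings must be tight frames. They exhibited both a tight and a non-tight optimal packing of five lines in $\C^2$. In the cases \eqref{cases} {\em no} optimal packing is tight. Indeed, by \eqref{hadamard} the vectors \eqref{vectors} satisfy
$$
\sum_{i=1}^nx_ix_i^*={\rm diag}\bigl(1+(d-1)\mu_d,\ 2-\mu_d,\ \dots,\ 2-\mu_d\bigr),
$$
and this is not a multiple of the identity, because $\mu_d>1/d$ by \eqref{range}. No optimal packing is equiangular either, since $d-1$ of its lines are mutually orthogonal.
\end{remark}

Bukh and Cox \cite{BC} also study a relaxation of \eqref{intro:mu} in which the matrix need not be Hermitian or positive semidefinite. In our two cases the relaxed problem has the same value. We state this together with an eigenvalue form of the bound.

\begin{proposition}\label{prop:matrices}
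Assume \eqref{cases}.
\begin{itemize}
\item[(a)] Every $n\times n$ matrix $A$ over $\F$ with unit diagonal and rank at most $d$ satisfies $\off(A)\ge\mu_d$.
\item[(b)] Let $S$ be a Hermitian $n\times n$ matrix over $\F$ with zero diagonal and $\off(S)\le1$. Then its $k$-th largest eigenvalue is at most $1/\mu_d=(1+\sqrt{4d+1})/2$.
\end{itemize}
Both bounds are attained.
\end{proposition}

\begin{proof}
(a) The matrix $G=\frac12(A+A^*)$ belongs to $\G_n$, and $\off(G)\le\off(A)$. Since $u^*Gu={\rm Re}\,(u^*Au)$, the kernel of $A$ is nonpositive for $G$, and Theorem \ref{thm:main} applies. Equality holds for $A=G_d$.

(b) Let $\lambda$ be the eigenvalue in question, which we may suppose positive. Orthonormal eigenvectors for the $k$ largest eigenvalues of $S$ span a nonpositive subspace for $G=I-S/\lambda\in\G_n$. Hence $1/\lambda\ge\off(G)\ge\mu_d$. Equality holds for $S=(I-G_d)/\mu_d$.
\end{proof}

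\begin{remark}
The restriction \eqref{cases} is not an artifact of the proof. For $(\F,d)=(\C,4)$ and $(\F,d)=(\R,5)$ the tensors $Q(y_i)$ need no longer be dependent, and the inequality $\mu_\F(d,2d-1)\ge\mu_d$ is false. Indeed, there is an equiangular tight frame of seven vectors in $\C^4$, the Naimark complement of the one in $\C^3$ (see \cite{SH}), and its coherence is $1/\sqrt8<\mu_4$. There are also ten equiangular lines in $\R^5$ with coherence $1/3<\mu_5$ (see \cite{LS}). For $(\F,d)=(\R,3)$ the inequality follows from the complex case, and it is strict: the true value is $1/\sqrt5$ \cite{FT,BK}. This agrees with the fact that no real Hadamard matrix of order $3$ exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} J.~J. Benedetto and J.~D. Kolesar.
Geometric properties of Grassmannian frames for $\R^2$ and $\R^3$.
{\em EURASIP J. Appl. Signal Process.}, Article 49850, 2006.

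\bibitem{BC} B.~Bukh and C.~Cox.
Nearly orthogonal vectors and small antipodal spherical codes.
{\em Israel J. Math.}, 238:359--388, 2020. arXiv:1803.02949.

\bibitem{CH} P.~G. Casazza and J.~I. Haas.
On the rigidity of geometric and spectral properties of Grassmannian frames.
arXiv:1605.02012, 2016.

\bibitem{CHS} J.~H. Conway, R.~H. Hardin, and N.~J.~A. Sloane.
Packing lines, planes, etc.: packings in Grassmannian spaces.
{\em Experiment. Math.}, 5(2):139--159, 1996.

\bibitem{FT} L.~Fejes T\'oth.
Distribution of points in the elliptic plane.
{\em Acta Math. Acad. Sci. Hungar.}, 16:437--440, 1965.

\bibitem{FJM} M.~Fickus, J.~Jasper, and D.~G. Mixon.
Packings in real projective spaces.
{\em SIAM J. Appl. Algebra Geom.}, 2(3):377--409, 2018.

\bibitem{G} A.~Glazyrin.
Moments of isotropic measures and optimal projective codes.
arXiv:1904.11159, 2019.

\bibitem{JKM} J.~Jasper, E.~J. King, and D.~G. Mixon.
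Game of Sloanes: best known packings in complex projective space.
In {\em Wavelets and Sparsity XVIII}, SPIE, 2019. arXiv:1907.07848.

\bibitem{LS} P.~W.~H. Lemmens and J.~J. Seidel.
Equiangular lines.
{\em J. Algebra}, 24:494--512, 1973.

\bibitem{MMP} M.~Magsino, D.~G. Mixon, and H.~Parshall.
A Delsarte-style proof of the Bukh--Cox bound.
In {\em Sampling Theory and Applications (SampTA)}, 2019.

\bibitem{MP8} D.~G. Mixon and H.~Parshall.
The optimal packing of eight points in the real projective plane.
arXiv:1902.10177, 2019.

\bibitem{MP} D.~G. Mixon and H.~Parshall.
Globally optimizing small codes in real projective spaces.
{\em SIAM J. Discrete Math.}, 35(1):234--249, 2021.

\bibitem{R} J.~Radon.
Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten.
{\em Math. Ann.}, 83:113--115, 1921.

\bibitem{SH} T.~Strohmer and R.~W. Heath, Jr.
Grassmannian frames with applications to coding and communication.
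{\em Appl. Comput. Harmon. Anal.}, 14(3):257--275, 2003.

\bibitem{W} L.~R. Welch.
Lower bounds on the maximum cross correlation of signals.
{\em IEEE Trans. Inform. Theory}, 20:397--399, 1974.

\end{thebibliography}

\end{document}
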